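\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\title{Infinite induced-saturated hypergraphs,\\ colourings and tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a colouring of the $r$-subsets of a finite set in which each of $q$ colours occurs, where $r,q\ge2$. We show that there is a countably infinite $H$-free colouring in which every locally finite recolouring creates a copy of $H$. Bonamy, Groenland, Johnston, Morrison and Scott proved this for graphs, and conjectured it for hypergraphs and for edge-coloured cliques. They made a third conjecture for tournaments, which we disprove with an infinite family of counterexamples.
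\end{abstract}

\section{Introduction}
How rigid can an infinite structure be made by forbidding a single finite pattern? Bonamy, Groenland, Johnston, Morrison and Scott~\cite{BGJMS} answered this for graphs.

\begin{theorem}[\cite{BGJMS}]\label{thm:old}
If a finite graph $H$ has an edge and a non-edge, then there is a countably infinite graph with no induced copy of $H$ in which changing any nonempty locally finite set of pairs creates one.
\end{theorem}

They conjectured analogues for uniform hypergraphs, for edge-coloured cliques and for tournaments. In this paper we decide all three conjectures.

The first two fit into one framework. Fix $r,q\ge2$. A \emph{colouring} assigns one of $q$ colours to each $r$-subset, or \emph{edge}, of a finite or countable set. It is \emph{$H$-free} if none of its restrictions is isomorphic to $H$, where isomorphisms preserve colours. A family of edges is \emph{sparse} if every $(r-1)$-set lies in finitely many of its members, and a \emph{perturbation} changes the colours on a nonempty sparse family. For $r=2$, sparse means locally finite. For $r\ge3$ it is a weaker requirement, since a vertex may lie in infinitely many changed edges. Our main result is as follows.

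\begin{theorem}\label{thm:main}
Let $r,q\ge2$, and let $H$ be a finite colouring in which all $q$ colours occur. Then there is a countably infinite $H$-free colouring every perturbation of which contains a copy of $H$.
\end{theorem}

Taking $q=2$ gives the hypergraph conjecture, and taking $r=2$ gives the conjecture for coloured cliques. The case $r=q=2$ is Theorem~\ref{thm:old}, which we quote. All other cases are proved here, without computer assistance.

The hypothesis is necessary whenever $H$ has more than one edge. Indeed, suppose that $H$ misses the colour $b$. Recolouring an edge with $b$ never creates $H$, so the infinite colouring would have to use only $b$. But then changing one edge does not create $H$ either.

The third conjecture asserts the same conclusion for every non-transitive tournament, with arcs reversed instead of recoloured. Let $\Delta(1,k,\ell)$ be obtained from a cyclic triangle by replacing two of its vertices with transitive tournaments of orders $k$ and $\ell$.

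\begin{theorem}\label{thm:tour}
Let $k,\ell\ge2$. In every countably infinite $\Delta(1,k,\ell)$-free tournament, one can reverse a nonempty set of arcs of bounded maximum degree without creating $\Delta(1,k,\ell)$.
\end{theorem}

So the tournament conjecture is false. We will also see that no counterexample has fewer vertices than $\Delta(1,2,2)$.

\paragraph{Earlier work}
Induced saturation was introduced by Martin and Smith~\cite{MS}, and most work since has concerned finite graphs. Finite induced-saturated graphs exist for paths on at least six vertices~\cite{Dvorak} and for even cycles~\cite{Choi}. Fan, Hajebi, Hajebi and Spirkl~\cite{FHHS} studied the version in which edges are only deleted, and Liu~\cite{Liu} proved their conjecture that every non-complete graph has a finite graph saturated in this sense.

The overall method for Theorem~\ref{thm:main} comes from~\cite{BGJMS}: fixing operations and their scheduling, blow-ups that avoid twins, gluing across small cuts, and cores. So does the idea of distinguishing $2$-cuts by the status of the separating pair, which is also used in~\cite{Liu}. Theorem~\ref{thm:tour} was prompted by the structure theorem for finite $\Delta(1,2,2)$-free tournaments of Kim, LaGrange, Rundstr\"om, Sadhukhan and Spirkl~\cite{KLRSS}, although our proof does not use it.

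\paragraph{Paper overview}
Section~\ref{sec:ideas} sketches the argument and Section~\ref{sec:notation} sets up notation. Section~\ref{sec:hyper} treats $r\ge3$. Sections~\ref{sec:tools}--\ref{sec:small} treat $r=2$ and $q\ge3$, and complete the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:tour} is proved in Section~\ref{sec:tour}, and we end with some open problems.

\section{Some proof ideas}\label{sec:ideas}
Suppose we want to ensure that changing an edge $X$ from colour $a$ to colour $b$ creates $H$. We take a copy of $H$, recolour one of its $b$-edges with $a$, and glue this edge onto $X$. All edges between old and new vertices receive one \emph{default} colour $c$. This can only create $H$ if $H$ has a small cut across which everything has colour $c$.

We are free to choose $c$, so the method fails only when $H$ has such a cut in \emph{every} colour. Cuts of different colours interfere with each other. For $r\ge4$ they cannot coexist at all, and for $r=3$ only a few colourings on four or five vertices cause trouble.

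For $r=2$ there are infinitely many troublesome $H$, but typically they have vertices whose edges nearly all have one colour. We then have two options. We can delete such vertices to reach a core with no cut in some colour. Alternatively, we can choose the glued edge so that neither side of any cut fits into the new part. A few colourings on at most four vertices need separate constructions.

\section{Notation and definitions}\label{sec:notation}
From now until Section~\ref{sec:tour}, $H$ is a colouring that uses all colours, with vertex set $V$ of size $n>r$. We call $H$ \emph{saturable} if it satisfies the conclusion of Theorem~\ref{thm:main}. The colour of an edge $X$ is written $[X]$, and $H_{\rho\to a}$ is $H$ with the edge $\rho$ recoloured $a$. An \emph{extension} of a colouring is obtained by adding vertices.

\paragraph{Fixed edges}
Let $X$ be an $a$-edge of a colouring $G$, and let $\rho$ be a $b$-edge of $H$, where $b\ne a$. We say that $X$ is \emph{fixed for $b$ with root $\rho$} if, for every sparse family $F$, there is a copy of $H_{\rho\to a}$ in $G$ in which $X$ plays the role of $\rho$ and no other edge belongs to $F$. Every perturbation that recolours $X$ with $b$ then contains $H$, and $X$ stays fixed in all extensions of $G$.

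As in~\cite{BGJMS}, we find such copies one vertex at a time. It suffices to have infinitely many candidates at each step, since only finitely many of them form a member of $F$ with vertices already chosen.

\begin{lemma}\label{lem:schedule}
Let $\mathcal F$ be a class of $H$-free colourings that is closed under unions of increasing sequences and has a member with an edge. Suppose that, for every $G\in\mathcal F$, every edge $X$ of $G$ and every $b\ne[X]$, some extension of $G$ in $\mathcal F$ has $X$ fixed for $b$. Then $H$ is saturable.
\end{lemma}
\begin{proof}
Fixing the countably many pairs $(X,b)$ of $G$ in turn and taking the union gives an extension $G^+\in\mathcal F$. The union of $G,G^+,G^{++},\dots$ is as required.
\end{proof}

A colour $a$ is \emph{settled} if for each $b\ne a$ there is a root with which every $a$-edge of every $H$-free colouring can be fixed for $b$ in an $H$-free extension. If all colours are settled then $H$ is \emph{good}. Good colourings are saturable by Lemma~\ref{lem:schedule}.

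\paragraph{Gadgets}
A pair of vertices is \emph{$f$-pure} if all edges containing it have colour $f$. Its two vertices are \emph{$f$-twins} if, in addition, swapping them is an automorphism. This defines an equivalence relation for each $f$. In an \emph{$f$-blow-up}, vertices are replaced by classes of $f$-twins. A \emph{gadget} for $\rho$ and $a$ is an $H$-free extension of $H_{\rho\to a}$ in which $\rho$ is fixed for its original colour with root $\rho$.

\begin{lemma}\label{lem:blow}
Suppose that no vertex of $\rho$ has an $f$-twin in $H$, and let $a\ne[\rho]$. Then replacing each vertex of $H_{\rho\to a}$ outside $\rho$ by an infinite class of $f$-twins gives a gadget.
\end{lemma}
\begin{proof}
Clearly $\rho$ is fixed. Let $H_f$ consist of one vertex from each $f$-twin class of $H$. Then $H$ is an $f$-blow-up of $H_f$, so $f$-twins of $H_f$ would be $f$-twins of $H$, and there are none. Our colouring is an $f$-blow-up of $(H_f)_{\rho\to a}$, and a copy of $H_f$ in it must use exactly one vertex from each class. Such a copy has the wrong number of $a$-edges.
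\end{proof}

\paragraph{Cuts and gluing}
A \emph{$c$-cut} of $H$ is a partition $(A,S,B)$ of $V$ such that $|S|\le r$, the \emph{sides} $A,B$ are nonempty, and every edge meeting both sides has colour $c$. We call $S$ the \emph{separator}. The cut is \emph{$a$-relevant} if $|S|<r$ or $[S]=a$.

To \emph{glue} a gadget onto an $a$-edge $X$ of $G$ \emph{with default $c$}, identify its root with $X$ and give colour $c$ to all edges whose colour is not yet defined. The following is immediate.

\begin{observation}\label{obs:glue}
If $G$ is $H$-free, any copy of $H$ created by this operation gives an $a$-relevant $c$-cut $(A,S,B)$ with $S$ inside the root and $A$ in the rest of the gadget. In particular, if gadgets exist and some colour has no $a$-relevant cut, then $a$ is settled.
\end{observation}

\section{Hypergraphs}\label{sec:hyper}
In this section $r\ge3$. If $r\ge4$, any two pairs lie in a common edge, so some colour $c$ has no pure pair. There are then no $c$-twins and no $c$-cuts, and $H$ is good by Lemma~\ref{lem:blow} and Observation~\ref{obs:glue}.

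So let $r=3$. Now pure pairs of different colours are disjoint, and in particular each vertex has twins in at most one colour.

\begin{lemma}\label{lem:gadget3}
For all colours $a\ne b$, some $b$-edge has a gadget for $a$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:blow}, we may assume that there are $b$-twins $x,x'$. Every triple $\rho=xx'y$ has colour $b$. Lemma~\ref{lem:blow} applies to one of these, unless there are just two colours $b,f$ and every vertex other than $x,x'$ has an $f$-twin.

In that case choose any $y$. Take the $f$-blow-up from Lemma~\ref{lem:blow}, but give colour $b$ to each triple consisting of $x$ and two vertices of one class. The root is still fixed. Suppose there is a copy of $H$. By counting $b$-edges, it has two vertices $w,w'$ in one class, and swapping them is an automorphism of the copy.

Every pair of $H$ whose swap is an automorphism is pure. Indeed, it is either $xx'$, or the image of a pair of $f$-twins under an automorphism. As $n\ge4$, the copy has a triple of colour $f$ containing $ww'$. So $ww'$ is $f$-pure in the copy, which therefore avoids $x$. But then $H_f$ embeds in an $f$-blow-up of $H_f-x$, which has too few classes.
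\end{proof}

\begin{theorem}\label{thm:three}
If $r=3$ then $H$ is saturable.
\end{theorem}
\begin{proof}
We may assume that every colour $c$ has a cut. Let $U_c$ be the union of its sides. Every vertex of $U_c$ is in a $c$-pure pair, so these sets are disjoint. As $|U_c|\ge\max(2,n-3)$, there are only two colours, say $0$ and $1$.

The separator of any $a$-cut contains a $(1-a)$-pure pair, so it has colour $1-a$ if it is a triple. Thus default $a$ settles $a$ unless there is an $a$-cut whose separator has at most two vertices. We may assume that this happens for $a=0$. Then $|U_0|\ge n-2$, so $|U_1|=2$ and $n\le5$.

If $n=4$, then $H$ has two triples of each colour, which determines it up to isomorphism. Label the rationals with $0$ and $1$ so that both labels are dense, and colour each triple with the label of its least element. Every $4$-set has three triples of the same colour, so this is $H$-free. Given $x<y<z$, infinitely many $w\in(x,y)$ have the opposite label to $x$, and for each of them, recolouring $xyz$ makes $\{x,w,y,z\}$ a copy of $H$. So all triples are fixed.

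If $n=5$, we may assume that $12$ and $13$ are $0$-pure and $45$ is $1$-pure. Only $[234]$ and $[235]$ are undetermined. The only $1$-cut is $(\{4\},\{1,2,3\},\{5\})$, so default $1$ settles colour $1$. For a vertex outside a triple $X$, define its \emph{score} over $X$ as the number of $1$-edges it forms with pairs from $X$. The scores of $4$ and $5$ over $123$ are $[234]$ and $[235]$. Hence default $1$ also settles colour $0$, provided that some $1$-edge has a gadget in which neither of these scores occurs over the root.
\begin{itemize}
\item If $[234]=[235]=0$, use the root $145$ and the second construction in Lemma~\ref{lem:gadget3}. All scores are $1$.
\item If $[234]=[235]=1$, there are no $0$-twins. Use the root $234$ and Lemma~\ref{lem:blow}. The scores are $0$ and $3$.
\end{itemize}
Finally, suppose that $[234]\ne[235]$. Then $C=H-1$ uses both colours and has no $0$-pure pair, so it is good. Each vertex of $C$ is in at least two $1$-edges, so adding a vertex that lies in just one $1$-edge never creates $C$. After fixing an edge for $C$, add infinitely many such vertices on each pair. This fixes the edge for $H$, and Lemma~\ref{lem:schedule} applies to the class of $C$-free colourings.
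\end{proof}

\section{Tools for coloured cliques}\label{sec:tools}
In Sections~\ref{sec:tools}--\ref{sec:small} we have $r=2$ and $q\ge3$. A vertex has twins in at most one colour, so Lemma~\ref{lem:blow} gives a gadget for every root. We always use these gadgets.

Say that $H$ is \emph{$a$-bad} if every colour has an $a$-relevant cut. If $H$ is not $a$-bad then $a$ is settled. It therefore suffices to show, whenever $H$ is $a$-bad, that $a$ is settled or $H$ is saturable. In either case we say that we are \emph{done}. Once $a$ is given, \emph{relevant} means $a$-relevant.

Let $\Gamma_c$ be the graph of edges whose colour is not $c$. Two sets are \emph{$c$-joined} if all edges between them have colour $c$. The colour $c$ \emph{splits} a set $X$ if $\Gamma_c[X]$ is disconnected. At most one colour splits a given set. A \emph{$c$-leaf} is a vertex of degree at most two in $\Gamma_c$. It is \emph{relevant} unless it has two neighbours forming an edge of a colour other than $a$. A colour is \emph{weak} if it has a cut with at most one vertex in the separator.

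\subsection{Cuts and types}
\begin{lemma}\label{lem:cross}
Given two cuts of different colours, a side of one lies in the separator of the other. If $n\ge4$ then at most three colours are weak. If $1,2,3$ are weak, there are vertices $v_1,v_2,v_3$ such that $v_i$ is $i$-joined to all other vertices except $v_{i-1}$, with indices modulo $3$.
\end{lemma}
\begin{proof}
For cuts $(A,S,B)$ and $(A',S',B')$, one of $A\cap A'$, $B\cap B'$ is empty, and so is one of $A\cap B'$, $B\cap A'$. This gives the first claim.

For each weak colour choose a cut with $|S|=1$. As $2(n-2)>n-1$, no vertex is a whole side of two of these cuts. So each separator equals a side of at most one other cut, while each pair of colours needs such a coincidence. There are therefore at most three colours, and if there are three then the coincidences form a cycle.
\end{proof}

Suppose that $\Gamma_c$ is $2$-connected, and that we wish to settle $a$ with default $c$. A \emph{piece} is a component of $\Gamma_c-S$, where $S$ is a separator of colour $a$. A root \emph{passes} if no piece embeds in its gadget with $S$ mapped onto the root. By Observation~\ref{obs:glue}, $a$ is settled if there is a passing root of each colour $b\ne a$.

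The \emph{type} of a vertex over an edge is the unordered pair of colours that it sends to that edge, written for example as $ac$. In a piece, types are taken over $S$. A root passes if each piece has a vertex whose type does not occur in $H$ over the root. We will use the following special case.
\begin{itemize}
\item[(T)] If each piece has a vertex adjacent in $\Gamma_c$ to both vertices of $S$, then every root whose ends have no common neighbour in $\Gamma_c$ passes.
\end{itemize}

\subsection{Cores}
Suppose that a colouring $C$ is obtained from $H$ by successively deleting $0$-leaves. For a deleted vertex $x$, write $N(x)$ for its neighbourhood in $\Gamma_0$ at the time of deletion.

\begin{lemma}\label{lem:core}
Suppose that $C$ uses all colours and is good, and that each deleted vertex $x$ satisfies the following.
\begin{enumerate}
\item $\Gamma_0[C]$ has no isolated vertex, and none of its pendant edges has a colour that $x$ sends to $N(x)$.
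\item If $|N(x)|=2$, and a vertex of degree two in $\Gamma_0[C]$ sends the same two colours as $x$ to its neighbours, which form an edge of colour $\sigma$, then $[N(x)]\ne\sigma$ and $N(x)$ is not one of the roots used to settle $\sigma$ for $C$.
\end{enumerate}
Then $H$ is saturable.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:schedule} to the class of $C$-free colourings. First fix the given $a$-edge for $C$, with root $\rho$, say. Then consider the deleted vertices $x$ in reverse order. For each copy of $N(x)$, coloured as in $H_{\rho\to a}$, add infinitely many vertices, one at a time. Join each to that copy as $x$ is joined to $N(x)$, and to everything else in colour $0$. By the two conditions, no vertex lies in a copy of $C$ at the time it is added. A copy of $C_{\rho\to a}$ now extends vertex by vertex to one of $H_{\rho\to a}$.
\end{proof}

\begin{corollary}\label{cor:3conn}
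Suppose that $K\subseteq V$ contains all colours and $\Gamma_0[K]$ is $3$-connected. If $V\setminus K$ has at most one vertex, or has two vertices one of which is a $0$-leaf, then $H$ is saturable.
\end{corollary}
\begin{proof}
If there are two vertices outside $K$, delete the leaf. Add the remaining vertex to $K$ if it has three neighbours there, and delete it otherwise. What is left has no $0$-cut, so it is good and Lemma~\ref{lem:core} applies.
\end{proof}

We use without comment that the following graphs are $3$-connected:
\begin{itemize}
\item a clique on at least five vertices with a matching removed;
\item two vertices completely joined to a connected graph on at least three vertices;
\item a connected graph on three vertices completely joined to at least two further vertices;
\item a complete tripartite graph in which any two parts have at least three vertices in total.
\end{itemize}

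\begin{lemma}\label{lem:D}
Let the colours be $0,1,2$, and let $C$ be obtained from $H$ by successively deleting $0$-leaves. Suppose that $C$ consists of vertices $p,p'$, a set $U$ that is $1$-joined to $p$ and $2$-joined to $p'$, and at most one further vertex, which has degree at least three in $\Gamma_0[C]$. Let $y,g\in U$ be distinct, where $y$ has no neighbours in $\Gamma_0[C]$ besides $p,p'$. Then $C$ is good.

Call a deleted vertex $x$ with $|N(x)|=2$ \emph{awkward} if either
\begin{itemize}
\item it sends colours $1,2$ to $N(x)$, and $[N(x)]=[pp']$ or $N(x)\in\{yp,yp',yg\}$; or
\item it sends one colour twice to $N(x)$, and $[pp']=0$.
\end{itemize}
If no deleted vertex is awkward, then $H$ is saturable.
\end{lemma}
\begin{proof}
Let $\sigma=[pp']$. The graph $\Gamma_0[C]$ is $2$-connected. Its separators of size two are $pp'$ and, possibly, $U$ when $|U|=2$ and $\sigma=0$. Both have colour $\sigma$, so default $0$ settles the other two colours.

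If $\sigma=0$, the roots $yp$ and $yp'$ pass by (T). Otherwise every piece has a vertex of type $12$. The only types without colour $0$ are $2\sigma$ over $yp$, $1\sigma$ over $yp'$, and $11$ and $22$ over $yg$. So each of these roots passes unless its own colour is $\sigma$. Thus $C$ is good. A vertex of degree two in $\Gamma_0[C]$ lies in $U$, or is $p$ or $p'$ with $\sigma=0$, so Lemma~\ref{lem:core} gives the rest.
\end{proof}

\subsection{When a colour is confined to one or two vertices}
\begin{lemma}\label{lem:Z}
Let $n\ge5$ and let $H$ be $a$-bad. Suppose that a vertex $z$ has at most one neighbour $s$ in $\Gamma_a$, and that $H-z$ has no $a$-edge. Then we are done.
\end{lemma}
\begin{proof}
Suppose first that $s$ does not exist, or is not a relevant leaf for any colour other than $a$. Since $a$ is weak, Lemma~\ref{lem:cross} shows that some colour $c\ne a$ is not weak. Use default $c$. Each separator of colour $a$ contains $z$, and each piece has a vertex other than $s$, whose type contains $a$ exactly once. Each colour $b\ne a$ occurs on an edge avoiding $s$, as otherwise $\{s\}$ would be a side of a relevant $b$-cut. Over this edge $z$ has type $aa$ and no other type contains $a$, so it passes.

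Now let $s$ be a relevant $c$-leaf with $c\ne a$. It has at most one neighbour $p\ne z$ in $\Gamma_c$. The set $U=V\setminus\{z,s,p\}$ is $a$-joined to $z$ and $c$-joined to $s$, and $|U|\ge2$. Let $d\notin\{a,c\}$. A relevant separator cannot disconnect $\Gamma_d[U\cup\{z,s\}]$, so $p$ exists and is a relevant $d$-leaf. Since $[zp]=a$, this can hold for only one $d$, and so $q=3$. Moreover $[sp]=d$, and $p$ is $d$-joined to $U$ except possibly for one vertex $h$, with $[ph]=c$.

Suppose that $H-p$ contains colour $d$. There are three cases.
\begin{itemize}
\item \emph{$\Gamma_d[U]$ is connected.} If $|U|\ge3$, apply Corollary~\ref{cor:3conn} to $\Gamma_d-p$. If $|U|=2$, then $[U]=c$ and $[zs]=d$. The colouring $H-p$ has no monochromatic perfect matching, so it is good by Lemma~\ref{lem:four} (whose proof does not use the present lemma). Its $d$-leaves send colours $aa$ and $cc$, so Lemma~\ref{lem:core} applies.
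\item \emph{$\Gamma_d[U]$ has an isolated vertex.} If we can choose such a vertex $y\ne h$, apply Lemma~\ref{lem:D} to $H-p$ with the pair $z,s$. Otherwise $|U|\ge3$ and $\{z,h,p\}$ is complete to $U-h$ in $\Gamma_c$, so Corollary~\ref{cor:3conn} applies to $\Gamma_c-s$.
\item \emph{Otherwise,} $d$ splits $U$ into two sets of size at least two, and $U$ contains colour $c$. Apply Corollary~\ref{cor:3conn} to $\Gamma_c[U\cup\{z\}]$.
\end{itemize}
We are left with the case where $U\cup\{s\}$ is a $c$-clique and $[zs]=c$. If $h$ does not exist, delete the $c$-leaf $s$ and apply Lemma~\ref{lem:D} with the pair $z,p$. If it does, take $g\in U-h$ and use default $d$. The only separator is $zh$, and its two pieces contain $p$ and $g$, both of type $ac$. This type does not occur over the roots $pg$ and $hg$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $q=3$, and let $V$ consist of an $a$-triangle $vzt$ and a $d$-clique $W$ that is $c$-joined to $v$, where $|W|\ge2$. Suppose that for some $s\in W$ we have $[zs]=d$ and $[ts]=a$, while $W-s$ is $a$-joined to $z$ and $d$-joined to $t$. Then $a$ is settled.
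\end{lemma}
\begin{proof}
Use default $d$. The separators are $vz$ and $vt$. Each piece contains a vertex of type $ac$, or an $a$-edge between vertices of types $aa$ and $cd$. Over $vs$, the vertex $t$ has type $aa$, the vertex $z$ has type $ad$, and $W-s$ has type $cd$. As $t$ is $d$-joined to $W-s$, this root passes. Over $ws$, for $w\in W-s$, neither $ac$ nor $aa$ occurs.
\end{proof}

\section{The large colourings}\label{sec:large}
In this section $n\ge6$ and $H$ is $a$-bad. We show that we are done. The letters $a,c,d,e$ denote distinct colours.

\subsection{Locating the leaves}
Suppose that $v$ is a relevant $c$-leaf, $w$ is a relevant $d$-leaf and $[vw]=a$. Any other neighbour of $v$ in $\Gamma_c$ is $a$-joined to $w$, and vice versa. So the remaining vertices form a set $U$ that is $c$-joined to $v$ and $d$-joined to $w$, together with at most one vertex $t$, which is $a$-joined to both.

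\begin{lemma}\label{lem:pair}
If $q=3$ and there are such vertices $v,w$, then we are done.
\end{lemma}
\begin{proof}
Note that $|U|\ge3$. If $\Gamma_a[U]$ is connected, apply Corollary~\ref{cor:3conn} to $\Gamma_a[U\cup\{v,w\}]$. If it is disconnected with no isolated vertex, then by symmetry $U$ contains colour $c$, and we apply the corollary to $\Gamma_c[U\cup\{w\}]$.

Suppose it has an isolated vertex $y$. If $t$ is absent, or has degree at most one in $\Gamma_a$, apply Lemma~\ref{lem:D} to $U\cup\{v,w\}$. Otherwise $\Gamma_a$ is $2$-connected, and its separators are $vw$ and possibly the neighbourhood of $t$. With default $a$, the roots $yv$ and $yw$ pass by (T).
\end{proof}

\begin{lemma}
If there is no relevant $a$-leaf, then we are done.
\end{lemma}
\begin{proof}
Let $(A,S,B)$ be a relevant $a$-cut. Then $\Gamma_a[A\cup B]$ has no isolated vertex, so neither side lies in a relevant separator. By Lemma~\ref{lem:cross}, a relevant cut of any other colour has a side in $S$. If all these sides are single vertices, then they are distinct because $2(n-3)>n-1$. So $q=3$ and Lemma~\ref{lem:pair} applies.

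Otherwise one of these sides is $S$. Counting the edges at a vertex of $S$ shows that $n=6$, $q=3$, and $S$ is a side for both $c$ and $d$. Thus $A\cup B$ is the union of two $a$-edges $X,Y$, joined to $S$ in colours $c,d$ respectively, and $\Gamma_a[A\cup B]$ is a perfect matching between them. Use default $a$. Each piece has vertices of types $cc$ and $dd$. A root between $S$ and $X$ has no type $cc$ over it, and a root between $S$ and $Y$ has no type $dd$.
\end{proof}

From now on, $z$ is a relevant $a$-leaf and $N$ is its neighbourhood in $\Gamma_a$. A relevant cut of another colour is \emph{inner} if $z$ lies in its separator, and \emph{outer} otherwise. In an outer cut, the side not containing $z$ lies in $N$.

Suppose that $c$ and $d$ both have inner cuts. By Lemma~\ref{lem:cross}, after possibly swapping them, the following holds.
\begin{itemize}
\item[(I)] There is a vertex $v$ with $[zv]=a$ such that $d$ splits $R=V\setminus\{z,v\}$. Moreover, $v$ is $c$-joined to $R$ except for at most one vertex $t$, and $[zt]=a$.
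\end{itemize}

\begin{lemma}
If $q\ge4$ then we are done.
\end{lemma}
\begin{proof}
Choose relevant cuts in three colours $c,d,e$. We claim that $\Gamma_a-z$ is $3$-connected. If all three cuts are inner, then $c,d,e$ are weak in $H-z$, and the claim follows from Lemma~\ref{lem:cross}.

Suppose the cuts for $c$ and $d$ are outer. Then $N=\{v,w\}$, where $v,w$ are as described before Lemma~\ref{lem:pair}. Both are adjacent to all other vertices in $\Gamma_e$, so the $e$-cut has separator $vw$. It is therefore outer as well, which is impossible as $z$ has no $e$-edge.

So suppose that only the $e$-cut is outer, and that (I) holds. Its side in $N$ avoids $v$ and $t$, and so is $c$-joined to $v$. Hence $v$ is in its separator. By Lemma~\ref{lem:cross}, this separator is $vw$, where $w$ is $d$-joined to $R-w$. Then $[vw]=a$, so $w=t$. Now $v,w$ are complete to $R-w$ in $\Gamma_a$, and $e$ splits $R-w$. This proves the claim.

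Each colour has at least three edges, so $H-z$ contains every colour except possibly $a$. Apply Corollary~\ref{cor:3conn} if it contains $a$, and Lemma~\ref{lem:Z} if not.
\end{proof}

We may now assume that the colours are $a,c,d$. If $c$ and $d$ both have outer cuts then Lemma~\ref{lem:pair} applies. The next two subsections handle the remaining possibilities.

\subsection{One outer cut and one inner cut}
Suppose that $c$ has an outer cut $(A_c,S_c,B_c)$ with $A_c\subseteq N$, and that $d$ has an inner cut with separator $\{z\}$ or $\{z,t\}$.

Some side $A_d$ of the $d$-cut lies in $S_c$. Indeed, by Lemma~\ref{lem:cross} the only alternative is $B_c=\{z,t\}$, and then $n=6$ and the $a$-edges $A_c,S_c$ must be the sides of the $d$-cut. Each of $A_c,A_d$ is a single vertex or an $a$-edge. A vertex of $S_c\setminus A_d$ is $a$-joined to $A_d$, so it can only be $t$. Put $U=V\setminus(A_c\cup A_d\cup\{z,t\})$. We obtain the following description.
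\begin{itemize}
\item $A_d$ is $d$-joined to $A_c\cup U$, and $A_c$ is $c$-joined to $U\cup\{z\}$. Consequently $N=A_c$.
\item If $t$ exists, then it is $c$-joined to $A_c$, or $A_d=\{w\}$ and $[wt]=a$.
\end{itemize}

\begin{lemma}\label{lem:double}
If $A_c$ or $A_d$ has two vertices, then we are done.
\end{lemma}
\begin{proof}
Let $K=A_c\cup A_d\cup U$. If $U\ne\emptyset$ and $|K|\ge5$, apply Corollary~\ref{cor:3conn} to $\Gamma_a[K]$. Otherwise $|K|=4$, $n=6$ and $t$ exists. We may assume that the $a$-edges of $H-z$ do not form a matching, as otherwise the corollary applies to $\Gamma_a-z$.

\emph{Case 1: $|A_c|=|A_d|=2$.} Then $t$ is $c$-joined to $A_c$ and $a$-joined to some $w\in A_d$. The only separator of $\Gamma_a$ is $A_c$. For $v\in A_c$, the roots $zv$ and $wv$ pass by (T).

\emph{Case 2: $A_c=\{v,v'\}$, $A_d=\{w\}$ and $U=\{g\}$.} Since the $a$-edges of $H-z$ are not a matching, $[wt]=a$ and $t$ is an $a$-leaf. If $t$ has exactly one $d$-edge, apply Corollary~\ref{cor:3conn} to $\Gamma_d-w$. Otherwise delete $z,t$ and apply Lemma~\ref{lem:D} with the pair $g,w$.

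\emph{Case 3: $A_c=\{v\}$, $A_d=\{w,w'\}$ and $U=\{g\}$.} Here $[vt]=c$, and we may assume that $[wt]=a$. The colouring $K$ is good, since its only $a$-cut has a separator of colour $c$, and vice versa. Its $a$-leaves send colours $dd$. So if $t$ is an $a$-leaf, we delete $z,t$ and apply Lemma~\ref{lem:core}.

Otherwise $t$ is adjacent to $v,g,w'$ in $\Gamma_a$. By the same lemma it suffices to show that $H-z$ is good. Its only $a$-cut has separator $vg$, so only $c$ remains to be settled. If $[tg]=c$, use default $a$: both pieces have a vertex of type $dd$, and there is none over $wv$ or $wt$. If $[tg]=d$, the $c$-edges lie on the path $gvtw'$. The possible separators of $c$-cuts are then $ww'$ and $wg$, and neither has colour $c$.
\end{proof}

\begin{lemma}
If $A_c=\{v\}$, $A_d=\{w\}$ and $c$ has no inner cut, then we are done.
\end{lemma}
\begin{proof}
The vertices $z,v,w$ are leaves for $a,c,d$ respectively, and are joined to $U$ in these colours. Also $[zv]=c$, $[vw]=d$, $[wz]=a$ and $|U|\ge2$. If $U$ contains two colours, choose one, $0$ say, that does not split $U$. Apply Corollary~\ref{cor:3conn} to $\Gamma_0$ on $U$ together with the two of $z,v,w$ that belong to the other colours.

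So let $U$ be a $0$-clique. Let $o\in\{z,v,w\}$ be the vertex belonging to colour $0$, and let $p,p'$ be the other two. Note that $[pp']\ne0$. If $t$ has degree at least three in $\Gamma_0-o$ and is adjacent to all of $U$, then $\Gamma_0-o$ is $3$-connected and we are done. This must be the case when $0=c$, since otherwise some vertex of $U$ is a $c$-leaf with neighbours $z,w$, giving an inner cut.

In the remaining cases we delete $o$. We also delete $t$ if it is then a $0$-leaf, unless it is joined to $p,p'$ as $U$ is. Lemma~\ref{lem:D} applies with $y,g\in U$, provided that no vertex is awkward.

If $0=d$, then $\{p,p'\}=\{z,v\}$. The set $N(w)\subseteq\{z,t\}$ causes no problem. If $t$ is deleted and sends colours $a,c$, then $N(t)=\{z,h\}$ with $h\in U$, and we choose $y\ne h$.

If $0=a$, then $z$ has only one neighbour. If $t$ is deleted and sends colours $c,d$, then $[wt]=a$, since otherwise $t$ would be joined to $v,w$ as $U$ is. In that case $H-w$ has exactly one $d$-edge, and Corollary~\ref{cor:3conn} applies to $\Gamma_d-w$.
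\end{proof}

\subsection{Two inner cuts}
It remains to consider (I). By Lemma~\ref{lem:pair}, we may assume that if $t$ is $d$-joined to $R-t$ then $[vt]=d$. Obtain $C$ from $H$ by deleting $z$, and also $t$ if it is an $a$-leaf. Since $|R|\ge4$, the colour $d$ still splits $R\cap C$.

\begin{lemma}
If $C$ contains colour $a$, then we are done.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:3conn}, we may assume that $\Gamma_a[C]$ has a separator of size at most two. It must contain $v$, because $v$ is adjacent to everything except possibly $t$, which has degree at least three if it is in $C$. So it is $vw$, where $w$ is $d$-joined to $R'=C\setminus\{v,w\}$ and $a$ splits $R'$. Note that $[vw]=c$ unless $w=t$, in which case $[vw]=d$.

Suppose that $\Gamma_a[R']$ has no isolated vertex. Then $R'$ consists of two $a$-joined sets of size at least two, and it contains a colour $0\in\{c,d\}$. Let $(o,u)=(v,w)$ if $0=c$, and $(o,u)=(w,v)$ if $0=d$. In $\Gamma_0$, the vertex $u$ is adjacent to all of $R'-t$, and $z$ is adjacent to $t$ and to everything outside $N$.

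We claim that $\Gamma_0[R'\cup\{u,z\}]$ is $3$-connected. Both $u$ and $z$ have degree at least three, so we only need to consider removing one of the two sets. What remains is connected, because $N$ cannot contain both $u$ and a vertex of $R'-t$. If $t$ was deleted, it has at least three neighbours in this graph. So Corollary~\ref{cor:3conn} applies to $\Gamma_0-o$.

Now suppose that $\Gamma_a[R']$ has an isolated vertex $y$, and let $U=R'-t$. Then $y\in U$ and $|U|\ge2$, and we wish to apply Lemma~\ref{lem:D} with the pair $v,w$. The vertex $z$ is awkward only if it sends colours $c,d$ and $N=yg$. If $t$ is deleted and sends colours $c,d$, then its unique $d$-neighbour is $d$-joined to the rest of $R$, and so is $w$. Thus $N(t)=\{w,h\}$ with $h\in U$ and $[th]=c$, and $t$ is awkward only if $y=h$. We can therefore choose $y$ and $g$ suitably except in two cases.
\begin{itemize}
\item \emph{The vertex $h$ is the only isolated vertex of $\Gamma_a[R']$.} Then $|U|\ge3$, and $\{w,h,t\}$ is complete to $U-h$ in $\Gamma_c$. Apply Corollary~\ref{cor:3conn} to $\Gamma_c[U\cup\{w,t\}]$.
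\item \emph{$U=N=\{s,s'\}$, with $[zs]=c$ and $[zs']=d$.} Then $V=\{z,v,w,t,s,s'\}$. If $[ts]\ne c$, the $c$-edges of $H-v$ form a matching. If $[ts]=c$, then $[ts']=a$, and the $d$-edges of $H-w$ form a matching. In both cases the corollary applies.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}
If $C$ has no $a$-edge, then we are done.
\end{lemma}
\begin{proof}
Here $|N|\le1$. By Lemma~\ref{lem:Z}, we may assume that $t$ was deleted. Choose a smallest nonempty set $O\subseteq R-t$ that is $d$-joined to $R\setminus O$. As $t$ is an $a$-leaf, $|O|\le2$.

Suppose that $|O|=2$. Then $[O]=c$ by minimality, and $t$ is adjacent to all other vertices in $\Gamma_c$. The graph $\Gamma_c-v-t$ is $2$-connected, so that Corollary~\ref{cor:3conn} applies, unless $|R|=4$ and $[zw]=c$ for some $w\in O$. In that case $\{w\}$ is a side of an outer $c$-cut with separator $R\setminus O$, and Lemma~\ref{lem:double} applies.

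So let $O=\{w\}$ and $U=R\setminus\{w,t\}$, where $|U|\ge2$. Call an edge between $\{z,t\}$ and $U$ \emph{special} if its colour is not $a$. Each of $z,t$ is in at most one special edge. For $0\in\{c,d\}$, define $(o,u)$ as in the previous proof.

If $0$ occurs in $U$ but on no special edge, then $\{z,t,u\}$ is complete to $U$ in $\Gamma_0$, and Corollary~\ref{cor:3conn} applies to $\Gamma_0-o$. So assume that each colour in $U$ occurs on a special edge. If $U$ contains both $c$ and $d$, choose $0$ so that it does not split $U$. Some $p\in\{z,t\}$ has no special edge of colour $0$, and the corollary applies to $\Gamma_0[U\cup\{p,u\}]$. We may therefore assume that $U$ is a $0$-clique and that some special edge has colour $0$.

Suppose that $[zw]\ne a$. Then the only special edge is at $t$, and so $[vt]=a$. With default $c$, the only separator of colour $a$ is $zt$. Its pieces are $\{v\}$ and $U\cup\{w\}$, and both contain a vertex of type $aa$. There is no such vertex over $vw$ or $tw$, so $a$ is settled.

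Now let $[zw]=a$. If $0=c$ and $H-w$ has a $d$-edge, then it has exactly one, and Corollary~\ref{cor:3conn} applies. The same is true if $0=d$ and $H-v$ has a $c$-edge. Assume neither happens, and use default $d$.

If $0=c$, the only separator is $vz$, and its pieces are $\{w\}$ and $U\cup\{t\}$. Choose $y\in U$ with $[zy]=a$. Both $w$ and $y$ have type $ac$, which does not occur over $vw$ or $wy$.

If $0=d$, then $W=U\cup\{w\}$ is a $d$-clique, and all edges from $z,t$ to $W$ have colour $a$ or $d$. If some vertex of $W$ is $d$-joined to both $z$ and $t$, we rename it $w$ and return to the case $[zw]\ne a$. Otherwise $\Gamma_d$ is $2$-connected, and its separators are among $vz,vt$. If some $y\in W$ is $a$-joined to both $z$ and $t$, then every piece has a vertex of type $ac$, and again $vw$ and $wy$ pass. If there is no such $y$, then $|W|=3$ and Lemma~\ref{lem:two} applies.
\end{proof}

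\section{The remaining small colourings}\label{sec:small}
A \emph{cherry} is a monochromatic path with two edges.

\subsection{At most four vertices}
If $n=3$ then $H$ is a rainbow triangle. To fix an $a$-edge for $b$, add infinitely many twins of one of its ends in the third colour. As $H$ has no twins, this creates no copy of $H$. So $H$ is good.

Three colourings on four vertices need individual attention:
\begin{itemize}
\item $E_0$ has vertices $v_0,v_1,v_2,v_3$, with $[v_0v_i]=[v_iv_{i+1}]=i$ for $i\in\{1,2,3\}$, where $v_4=v_1$;
\item $E_1$ is a rainbow triangle with a fourth vertex joined to it in one of its colours;
\item $E_2$ has $[12]=c$, $[13]=[34]=a$ and $[14]=[23]=[24]=d$.
\end{itemize}

\begin{lemma}\label{lem:four}
Let $n=4$. Then $H$ is saturable, and it is good unless it is $E_1$ or $E_2$, up to renaming colours. Moreover, $E_2$ stays saturable if we add a vertex with at most one edge not coloured $c$.
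\end{lemma}
\begin{proof}
If every colour has a cherry then $H=E_0$, by Lemma~\ref{lem:cross}. This has no twins, so we may add twins freely. By symmetry it suffices to fix an edge $xy$ for colour $1$. If $[xy]=2$, let $x,y$ play $v_2,v_1$. Add infinitely many $3$-twins of $y$ to play $v_3$, and then infinitely many $1$-twins of $y$ to play $v_0$.

If $[xy]=3$, let $x,y$ play $v_1,v_0$. To play $v_2$, add infinitely many vertices that are $2$-joined to $y$ and $1$-joined to everything else. This is safe, as no vertex of $E_0$ sends colours $111$ or $112$. Then add infinitely many $3$-twins of $y$ to play $v_3$. So $E_0$ is good.

Now suppose that $H$ is $a$-bad and some colour has no cherry. Every colour without a cherry occurs on an edge disjoint from an $a$-edge. Listing the colours on the three perfect matchings leaves the following possibilities.
\[
(ac,aa,ad),\quad (ac,ad,dd),\quad (ac,ad,ad),\quad (ac,ad,ae),\quad (aa,cd,cd).
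\]
The first is $E_1$, which is saturable by Lemma~\ref{lem:core}, and the second is $E_2$. The last is good by Lemma~\ref{lem:D}.

In the other two, the $a$-edges form a star or a triangle. Use default $c$. For a star, the type of each piece contains $a$ exactly once, while no type over an edge of another colour does. For a triangle, the reverse holds. So $a$ is settled.

It remains to treat $E_2$. Its only $c$-cut has separator $34$, with pieces of types $ad$ and $dd$. No set of two or three of its vertices is seen uniformly by each remaining vertex, so substituting one $E_2$-free colouring for a vertex of another never creates $E_2$. Let $B$ be the Rado graph, with edges coloured $a$ and non-edges coloured $d$. Let $\mathcal F$ be the class of $E_2$-free colourings in which every $a$-edge lies in a copy of $B$. It is closed under the following operations.
\begin{enumerate}
\item Substitute $B$, or an infinite $c$-clique, for a vertex.
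\item Glue $B$ onto a $d$-edge, with default $c$.
\item Add a vertex whose neighbourhood in $\Gamma_c$ is empty, a single vertex or a $c$-edge. Then glue $B$ onto each new $a$-edge, with default $c$.
\end{enumerate}
The last gluing is safe because every type over a new $a$-edge contains $c$.

Any edge in a copy of $B$ is fixed for $c$. For the other changes, let $xy$ be the given edge.
\begin{itemize}
\item \emph{From $a$ to $d$:} let $x,y$ play $2,3$. Substitute $B$ for $x$ to obtain $4$, and then a $c$-clique for $x$ to obtain $1$.
\item \emph{From $d$ to $a$:} let $x,y$ play $1,3$. Substitute a $c$-clique for $x$ to obtain $2$, and $B$ for $y$ to obtain $4$.
\item \emph{From $c$ to $a$:} let $x,y$ play $3,4$. Obtain $1$ and $2$ by operation 3.
\item \emph{From $c$ to $d$:} let $x,y$ play $2,3$. Obtain $4$ by operation 3, and find $1$ in the copy of $B$ glued onto the new $a$-edge.
\end{itemize}
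Repeating operation 3 as needed gives infinitely many candidates at each step, so Lemma~\ref{lem:schedule} applies. Operation 3 also supplies the extra vertex in the last assertion.
\end{proof}

\subsection{Five vertices}
\begin{lemma}
If $n=5$ and $H$ is $a$-bad, then we are done.
\end{lemma}
\begin{proof}
A colour has a relevant cut exactly when it contains a claw $K_{1,3}$, a $4$-cycle, or a cherry disjoint from an $a$-edge.

\emph{Case 1: colour $a$ has no claw.} Then the $a$-edges form $C_5$, $P_5$, $K_3+K_2$, $P_3+K_2$ or $C_4$. For $C_5$, no other colour has a relevant cut. For the path $12345$, all relevant cuts of other colours use the edge $15$, which is impossible as $q\ge3$. For $K_3+K_2$ we have $\Gamma_a=K_{2,3}$, and (T) settles $a$.

Suppose the $a$-edges are $12,13,45$. If every other colour occurs on $14$ or $15$, then (T) settles $a$ with default $a$. Otherwise, let $d$ occur on neither. A relevant $d$-cut uses $24,25$ or $34,35$, say the former. A relevant cut of any further colour $c$ then uses $34,35$. So $q=3$ and $[14]=[15]=c$. Delete the $a$-leaf $1$ and apply Lemma~\ref{lem:D} with the pair $2,3$.

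Suppose the $a$-edges form the cycle $1234$. Every other colour occupies two consecutive edges at $5$. By symmetry, $[15]=[25]=d$ and $[35]=[45]=[13]=c$. With default $c$, the only separator of colour $a$ is $12$. The piece $\{5\}$ has type $dd$, which does not occur over $35$ or $15$. The piece $\{3,4\}$ sends $a$-edges to both $1$ and $2$, whereas $5$ has no $a$-edge. So both roots pass.

\emph{Case 2: colour $a$ has a claw, with centre $z$.} Let $zs$ be the edge at $z$ of another colour, if there is one, and let $K=H-z$. By Lemma~\ref{lem:Z} we may assume that $K$ contains $a$, and hence all colours. If a colour $c\ne a$ has no cherry in $K$, then it consists of a single cherry $zsk$, and the remaining two vertices $i,j$ satisfy $[ij]=a$.

Suppose that $K$ has no $a$-cherry. Then $K$ is not $E_1$, since the two colours without cherries in $E_1$ occur on adjacent edges, whereas $sk$ and $ij$ are disjoint. So Lemmas~\ref{lem:four} and~\ref{lem:core} show that $H$ is saturable. We may thus assume that $K$ has an $a$-cherry. Counting the edges of $K$ now gives $q=3$.

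If all three colours have cherries in $K$, then $K=E_0$. Label it so that $[tv]=[tg]=a$, $[vw]=[vg]=c$ and $[wt]=[wg]=d$. Lemma~\ref{lem:core} applies unless $[zs]=d$. In that case $s\ne t$ because $c$ has a relevant cut, and $s\ne v$ because $d$ does. If $s=g$, apply Lemma~\ref{lem:two}. If $s=w$, use default $c$: both pieces at $zt$ have a vertex of type $aa$, and there is none over $vw$ or $tw$.

Finally, suppose that colour $c$ consists of the cherry $zsk$. The edges $si,sj,ki,kj$ do not all have colour $d$, and they contain a $d$-cherry centred at $s$, $i$ or $j$. With default $c$, the pieces are $\{s\}$ and $\{z,k\}$. Up to swapping $i$ and $j$, there are three possibilities.
\begin{itemize}
\item $[si]=[sj]=d$ and $[kj]=a$. The vertices $s,z$ have types $dd,aa$, and neither occurs over $zs$ or $sj$.
\item $[si]=[ki]=d$ and $[sj]=[kj]=a$. Both $s$ and $k$ have type $ad$, which does not occur over $si$ or $sk$.
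\item $[si]=[ki]=[kj]=d$ and $[sj]=a$. The vertices $s,k$ have types $ad,dd$, and neither occurs over $si$. For the root $sk$ we use default $d$ instead. The only separator of colour $a$ is then $zj$. Its pieces are $\{i\}$, of type $aa$, and the $c$-edge $sk$, whose ends have types $ac,ad$. Over $sk$, the vertices $z,i,j$ have types $ac,dd,ad$, and $[zj]=a$. So neither piece embeds.
\end{itemize}
In each case $a$ is settled.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For $r=q=2$ the result is Theorem~\ref{thm:old}, and for $r\ge3$ it was proved in Section~\ref{sec:hyper}. Let $r=2$ and $q\ge3$. Colourings on at most four vertices were shown to be saturable above. If $n\ge5$, then for every colour $a$, either $H$ is not $a$-bad, or Section~\ref{sec:large} or the previous lemma applies. In all cases $a$ is settled or $H$ is saturable. If every colour is settled then $H$ is good, and hence saturable. \qed

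\section{Tournaments}\label{sec:tour}
Given an ordering of a tournament, call an arc \emph{backward} if it points to an earlier vertex. The next lemma says that $\Delta(1,k,\ell)$-free tournaments have bounded degreewidth, in the sense of Davot, Isenmann, Roy and Thiebaut~\cite{DIRT}. Like them, we order the vertices by degree. Write $X\to Y$ if all arcs between $X$ and $Y$ point to $Y$.

\begin{lemma}\label{lem:width}
For all $k,\ell$ there is $D$ such that every finite or countable $\Delta(1,k,\ell)$-free tournament has a linear ordering in which each vertex is in at most $2D$ backward arcs.
\end{lemma}
\begin{proof}
By compactness we may assume that the tournament is finite. Let $t=2^{\max(k,\ell)}$. Any $t$ vertices contain a transitive subtournament of order $\max(k,\ell)$, so
\begin{equation}\label{eq:no}
\text{there are no vertex $v$ and $t$-sets $X,Y$ with } v\to X\to Y\to v.
\end{equation}
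By the bipartite Ramsey theorem, choose $m\ge t$ so that any two disjoint $m$-sets contain $t$-sets $X,Y$ respectively with $X\to Y$ or $Y\to X$. Let $s=4^tm$ and $D=2s+2t$. Order the vertices by non-increasing out-degree. By the symmetry of reversing all arcs, it suffices to show that no vertex $v$ has a set $M$ of $D$ earlier out-neighbours.

Suppose otherwise. Fewer than $2s$ vertices of $M$ have fewer than $s$ in-neighbours in $M$. Choose a set $A$ of $2t$ of the others. For $x\in A$ we have $d^+(x)\ge d^+(v)$, and so
\[
|N^+(x)\cap N^-(v)|\ge|N^+(v)\setminus N^+(x)|\ge s.
\]
By pigeonhole, there is an $m$-set $B_x\subseteq N^+(x)\cap N^-(v)$ whose vertices all have the same in-neighbourhood $P_x$ in $A$. As $v\to P_x\to B_x\to v$, we get $|P_x|<t$ from \eqref{eq:no}.

Since $x\in P_x$ and $2t(t-2)<\binom{2t}{2}$, there are distinct $x,y\in A$ with $y\notin P_x$ and $x\notin P_y$. Then $x\to B_x\to y\to B_y\to x$. Take $t$-sets $X\subseteq B_x$ and $Y\subseteq B_y$ as in the choice of $m$. Either $x\to X\to Y\to x$ or $y\to Y\to X\to y$, contradicting \eqref{eq:no}.
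\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tour}]
If the tournament is not transitive, reverse the backward arcs of the ordering from Lemma~\ref{lem:width}. They form a nonempty set of bounded degree, and the result is transitive. If the tournament is transitive, reverse any one arc. All cyclic triangles then contain this arc, whereas $\Delta(1,k,\ell)$ has two arc-disjoint cyclic triangles.
\end{proof}

Every non-transitive tournament $T$ on at most four vertices is obtained from a transitive one by reversing a single arc. For such $T$, any nonempty locally finite set of reversals in $(\mathbb Q,<)$ creates $T$: start from a reversed arc and choose the other vertices one at a time. So $\Delta(1,2,2)$ is a counterexample of minimum order.

\section{Open problems}
Theorem~\ref{thm:main} leaves no cases open for symmetric colourings. For tournaments we have only shown that non-transitivity is not the right condition.

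\begin{problem}
For which finite tournaments $T$ is there a countably infinite $T$-free tournament in which every nonempty locally finite set of reversals creates $T$? In particular, are the tournaments $\Delta(1,k,\ell)$ with $k,\ell\ge2$ the only non-transitive exceptions?
\end{problem}

A natural test case is the tournament formed by one cyclic triangle dominating another.

The only computer-assisted part of Theorem~\ref{thm:main} is the quoted case of graphs. Our arguments for $r=2$ rely on having a third colour, and do not cover it.

\begin{problem}
Is there a proof of Theorem~\ref{thm:main} that treats all values of $r$ and $q$ together, without an analysis of small cases?
\end{problem}

\end{document}
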